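# A short proof of existence and collapse for two pseudo-relativistic fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng, Guo and Wang proved that the $L^2$-critical pseudo-relativistic system of two fermions has a ground state exactly when the coupling is below a finite-rank Lieb–Thirring constant. They also determined how ground states collapse at this threshold. We give a short, self-contained proof of both results. It uses no localization formula, no sharp asymptotics of solutions or Green's functions, and no uniform decay estimate.

## 1. Introduction

### The theorem

For $m\ge0$ let $T_m=\sqrt{-\Delta+m^2}-m$. For $U=(u_1,\dots,u_N)\in H^{1/2}(\mathbb R^3;\mathbb C^N)$, with $N=1$ or $2$, and for $a>0$, put
$$
K(U)=\langle U,\sqrt{-\Delta}\,U\rangle,\qquad P(U)=\int|U|^{8/3},\qquad \mathcal E_{a,m}(U)=\langle U,T_mU\rangle-aP(U),
$$
$$
E_N(a,m)=\inf\{\mathcal E_{a,m}(U):\ \langle u_i,u_j\rangle=\delta_{ij}\}.
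$$
We omit $a$ and $m$ when they are fixed. The functionals depend only on the operator $\gamma_U=\sum_i|u_i\rangle\langle u_i|$, whose density is $|U|^2$. In particular they are invariant under *rotations* of a pair $U$ by constant unitary $2\times2$ matrices.

The critical coupling, denoted $D_{4/3,2}$ in [CDGW], is
$$
D=\inf_\gamma\frac{\|\gamma\|^{1/3}\operatorname{Tr}(\sqrt{-\Delta}\,\gamma)}{\int\rho_\gamma^{4/3}} .
$$
The infimum is over nonzero operators $\gamma\ge0$ of rank at most two and finite kinetic energy. Let $\mathcal O$ be the set of optimizers with $\|\gamma\|=\operatorname{Tr}(\sqrt{-\Delta}\,\gamma)=1$, and let
$$
d_*=\inf_{\gamma\in\mathcal O}\operatorname{Tr}\big((-\Delta)^{-1/2}\gamma\big).
$$

**Theorem.** *Let $m>0$. Then $D,d_*\in(0,\infty)$, and the following hold.*

**(A)** *$E_2(a,m)$ is attained if and only if $0<a<D$. After a rotation, every minimizer satisfies*
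$$
Hu_i=\mu_iu_i\quad(i=1,2),\qquad H=T_m-\tfrac43a|U|^{2/3},\tag{1}
$$
*where $\mu_1<\mu_2<0$ are the two lowest eigenvalues of $H$.*

**(B)** *Let $a_n\nearrow D$ and let $U_n$ be any minimizer for $E_2(a_n,m)$. Put $\delta_n=1-a_n/D$ and $\varepsilon_n=1/K(U_n)$. Then*
$$
\varepsilon_n\sim\Big(\frac{2\delta_n}{m^2d_*}\Big)^{1/2},\qquad E_2(a_n,m)+2m\sim m\sqrt{2\delta_nd_*}.\tag{2}
$$
*Along a subsequence, and for suitable $y_n\in\mathbb R^3$,*
$$
\varepsilon_n^{3/2}\,U_n\big(\varepsilon_n(\cdot+y_n)\big)\to W
$$
*in $H^\sigma$ for every $\sigma<5/3$, and in particular in $H^{1/2}\cap L^\infty$. The pair $W$ is orthonormal, and $\gamma_W\in\mathcal O$ attains $d_*$.*

### Previous work

The theorem, with convergence in $H^{1/2}\cap L^\infty$, is due to Chen, Deng, Guo and Wang [CDGW, Theorems 1.1 and 1.3]. They follow the strategy developed for $-\Delta$ by Gontier, Lewin and Nazar [GLN] and by Frank, Gontier and Lewin [FGL], which builds on [Le].

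The main difficulty is strict binding, $E_2<2E_1$, together with its massless analogue. In that strategy one finds the decay of a one-particle minimizer precisely and then computes the interaction of two distant copies. For this, [CDGW] uses two-sided $|x|^{-4}$ bounds when $m=0$ and sharp asymptotics in three regimes when $m>0$. The rest of their proof uses IMS localization, energies at non-integer particle number, a Pohozaev identity and a decay estimate uniform in $a$. Several steps, including binding for $m>0$, are referred to similar arguments in other papers.

More recently, Chen and Yang [CY] proved existence of optimizers and, in a range of exponents, strict binding for finite-rank fractional Lieb–Thirring inequalities. Their work covers the dual form of our massless problem. It too uses IMS localization and exact asymptotics.

### What is new

The contribution is the proof, which simplifies three steps.

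1. **Binding (§3).** We never determine the decay of the minimizer. If binding failed, the minimizer would satisfy a self-improving inequality, which forces faster decay than its equation allows. The same inequality serves for $m>0$ and $m=0$.
2. **Compactness (§4).** One argument with $2\times2$ Gram matrices yields the ground states, the optimizers for $D$, and the convergence in (B). No separate existence theory for one particle is needed.
3. **Collapse (§6).** The rate and the attainment of $d_*$ follow from Fatou's lemma, and uniform convergence follows from Sobolev embeddings. Neither requires a decay estimate.

We do not use, or reprove, the auxiliary results of [CDGW] for general ranks and exponents.

### Standard tools

Apart from basic functional analysis, we use the following facts; see [LL], [DPV] and [BL].

* **Sobolev and Rellich.** For $0\le\sigma<3/2$ and $2\le q\le 6/(3-2\sigma)$, we have $H^\sigma\subset L^q$ and dually $L^{q'}\subset H^{-\sigma}$. For $\sigma>3/2$, $H^\sigma\subset L^\infty$. On a cube $Q$, the space $H^{1/2}(Q)$ embeds in $L^3(Q)$, and compactly in $L^2(Q)$.
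* **Riesz rearrangement.** If $u,k\ge0$ and $k$ is symmetric decreasing, then $\langle u,k*u\rangle\le\langle u^*,k*u^*\rangle$. Here $u^*$ is the symmetric decreasing rearrangement of $|u|$.
* **Brezis–Lieb.** If $U_n$ is bounded in $L^{8/3}$ and $U_n\to U$ a.e., then $P(U_n)=P(U)+P(U_n-U)+o(1)$.

The Fourier transform is unitary, and $-\Delta$ has symbol $|\xi|^2$. Other placements of $2\pi$ amount to a dilation and do not change the theorem.

## 2. Preliminaries

**Weak binding.** We have
$$
E_2\le2E_1\le0,\qquad\text{and}\quad E_1<0\ \text{ if } m>0.\tag{3}
$$
Indeed, let $u\in C_c^\infty$ be normalized. If $v$ is a translate of $u$ with disjoint support, then $\mathcal E(u,v)=2\mathcal E(u)$. By density, $E_2\le 2E_1$. Next, $\mathcal E(\ell^{-3/2}u(\cdot/\ell))\to0$ as $\ell\to\infty$. If $m>0$ this energy is eventually negative, because $T_m\le-\Delta/(2m)$ while $P$ scales like $\ell^{-1}$.

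**Concavity.** As in [GLN], we use concavity in the occupation numbers. Let $U$ be a pair whose Gram matrix $G(U)=(\langle u_i,u_j\rangle)$ has eigenvalues $1\ge\nu_1\ge\nu_2\ge0$. After a rotation, $U=(\sqrt{\nu_1}\,\phi_1,\sqrt{\nu_2}\,\phi_2)$ with $\phi_1,\phi_2\in H^{1/2}$ orthonormal. Then $\gamma_U$ is the convex combination
$$
\gamma_U=\nu_2\,\gamma_{(\phi_1,\phi_2)}+(\nu_1-\nu_2)\,\gamma_{\phi_1}+(1-\nu_1)\cdot0 .
$$
The kinetic energy is linear in $\gamma$, and $\rho\mapsto\rho^{4/3}$ is strictly convex. Hence
$$
\mathcal E(U)\ge\nu_2\,\mathcal E(\phi_1,\phi_2)+(\nu_1-\nu_2)\,\mathcal E(\phi_1),\qquad\text{strictly if }0<\nu_1<1.\tag{4}
$$

**The constant $D$.** Since $P(U)\le\|U\|_2^{2/3}\|U\|_3^2\le C\|U\|_2^{2/3}K(U)$, we have $0<D<\infty$.

Let $D'\ge D$ be the infimum of $K/P$ over orthonormal pairs. Then $E_2(D',0)\ge0$, so (3) gives $E_1(D',0)=E_2(D',0)=0$. By (4), $K(U)\ge D'P(U)$ whenever $\|\gamma_U\|=1$. The quotient defining $D$ is invariant under $\gamma\mapsto c\gamma$, so $D'=D$. Thus
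$$
D=\inf\{K(U)/P(U):U\text{ an orthonormal pair}\},\qquad E_1(D,0)=E_2(D,0)=0.\tag{5}
$$
In particular, orthonormal pairs satisfy
$$
\mathcal E_{a,m}(U)\ge(1-a/D)K(U)-2m.\tag{6}
$$
So $E_2$, and by (3) also $E_1$, is finite for $a\le D$.

**Positive kernels.** For $z\ge0$ and $t>0$, the subordination formula reads
$$
e^{-t\sqrt z}=\int_0^\infty e^{-\tau z}\eta_t(\tau)\,d\tau,\qquad\eta_t(\tau)=\frac{t}{2\sqrt\pi}\,\tau^{-3/2}e^{-t^2/4\tau}.
$$
The integral diverges for $z<0$. The formula shows that $e^{-tT_m}$ is convolution with
$$
k_t(x)=e^{tm}\int_0^\infty(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}\,e^{-\tau m^2}\eta_t(\tau)\,d\tau ,
$$
which is positive, symmetric decreasing and of integral one. Since $\langle u,Tu\rangle=\lim_{t\downarrow0}t^{-1}(\|u\|_2^2-\langle u,k_t*u\rangle)$, positivity and the Riesz inequality give
$$
\langle u^*,Tu^*\rangle\le\langle|u|,T|u|\rangle\le\langle u,Tu\rangle.\tag{7}
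$$

For $\lambda>0$, the resolvent $(T+\lambda)^{-1}$ is convolution with the positive integrable function $g_\lambda=\int_0^\infty e^{-\lambda t}k_t\,dt$. Integrating the Gaussians gives
$$
\int e^{bx_1}k_t\,dx=e^{tm}\int_0^\infty e^{-\tau(m^2-b^2)}\eta_t(\tau)\,d\tau .
$$
This equals $e^{t(m-\sqrt{m^2-b^2})}$ for $|b|\le m$ and is infinite otherwise. Using $e^{b|x|}\le2\sum_j\cosh(\sqrt3\,bx_j)$, we conclude that for $m>0$
$$
\int e^{b|x|}g_\lambda<\infty\ \text{ for small }b>0,\qquad\int e^{bx_1}g_\lambda=\infty\ \text{ for }b>m.\tag{8}
$$

Finally, for $U\in H^{1/2}$ and $\lambda_i>0$,
$$
(T+\lambda_i)u_i=\tfrac43a|U|^{2/3}u_i\ \text{ for all }i\quad\Longrightarrow\quad U\in L^1.\tag{9}
$$
Indeed, $|U|\le g*|U|^{5/3}$ for some $g\in L^1$. Since $|U|^{5/3}\in L^{6/5}$, we get $U\in L^{6/5}\cap L^2\subset L^{5/3}$. Hence $|U|^{5/3}\in L^1$, and so $U\in L^1$.

## 3. Strict binding

**Lemma 1.** *Let $m\ge0$ and $0<a\le D$. Then $E_2<E_1+\mathcal E(u)$ for every $u\in H^{1/2}$ with $\|u\|_2=1$.*

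*Proof.* Suppose not. By (3), $\mathcal E(u)=E_1$ and $E_2=2E_1$. By (7) we may assume $u=u^*$, and we write $u(r)$ for its value at $|x|=r$. The Euler–Lagrange equation is
$$
(T+\lambda)u=f:=\tfrac43a\,u^{5/3},\qquad\lambda=\tfrac a3P(u)-E_1>0 .
$$
Thus $u=g_\lambda*f$, and $u,f\in L^1$ by (9).

**Step 1: a self-improving inequality.** We use the two-copy trial state of [GLN]. Fix a unit vector $\mathbf e$, and put $u_\pm=u(\cdot\pm r\mathbf e)$ and $s=s(r)=\int u_+u_-$. At every point, one of $u_\pm$ is at most $u(r)$. Therefore
$$
0\le s(r)\le2\|u\|_1\,u(r).\tag{10}
$$
Take $r$ so large that $s\le1/2$. The pair
$$
\Phi=\Big(\frac{u_++u_-}{\sqrt{2(1+s)}},\ \frac{u_+-u_-}{\sqrt{2(1-s)}}\Big)
$$
is orthonormal. Since $f\ge0$, the equation gives $\langle u_+,Tu_-\rangle\ge-\lambda s$. Hence
$$
\langle\Phi,T\Phi\rangle=\frac{2\langle u,Tu\rangle-2s\langle u_+,Tu_-\rangle}{1-s^2}\le2\langle u,Tu\rangle+Cs^2 .
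$$
With $p=\max(u_+,u_-)$ and $q=\min(u_+,u_-)$,
$$
|\Phi|^2=\frac{p^2+q^2-2spq}{1-s^2}\ge p^2+q^2-2spq\ge p^2+\tfrac78q^2-8s^2p^2 .
$$
The tangent line to $X\mapsto X^{4/3}$ at $X=p^2$, together with $p\ge q$, gives
$$
|\Phi|^{8/3}\ge p^{8/3}+\tfrac43p^{2/3}\big(\tfrac78q^2-8s^2p^2\big)\ge p^{8/3}+\tfrac76q^{8/3}-11s^2p^{8/3}.
$$
Since $\int(p^{8/3}+q^{8/3})=2P(u)$, we obtain
$$
2E_1=E_2\le\mathcal E(\Phi)\le2E_1+Cs^2-\frac a6\int q^{8/3}.
$$
On the ball $|x|\le\ell$ we have $q\ge u(r+\ell)$. So for all large $r$ and all $\ell>0$, with $C$ independent of both,
$$
\boxed{\ \ell^3\,u(r+\ell)^{8/3}\le C\,s(r)^2.\ }\tag{11}
$$

**Step 2: contradiction for $m=0$.** Take $\ell=r$ in (11) and use (10). This gives $r^3u(2r)^{8/3}\le Cu(r)^2$. In terms of $h(r)=r^{9/2}u(r)$, it reads
$$
h(2r)\le C\,h(r)^{3/4}\qquad(r\ge r_0).
$$
By induction, $h(2^jr_0)\le\max(h(r_0),C^4)$ for all $j\ge 0$. Since $u$ is decreasing, $u(r)=O(r^{-9/2})$.

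Thus $(1+|x|)u$ and $(1+|x|)f$ are integrable, so $\hat u,\hat f\in C^1$. Moreover $\hat u(0)>0$. The equation then says that $|\xi|=\hat f(\xi)/\hat u(\xi)-\lambda$ is $C^1$ near the origin, which is false.

**Step 3: contradiction for $m>0$.** Let $\theta=\sup\{b\ge0:\ u(r)=O(e^{-br})\text{ as }r\to\infty\}$. We need only the crude bounds $0<\theta<\infty$.

For $b>m$, (8) gives $\int e^{bx_1}u=\int e^{bx_1}g_\lambda\cdot\int e^{bx_1}f=\infty$. Hence $\theta\le m$.

For the lower bound we use the standard device of a truncated weight. By (8), choose $b>0$ with $A=\int e^{b|x|}g_\lambda<\infty$. Since $u(r)\to0$, there is $R$ such that $Af\le u/2$ for $|x|>R$. The bounded weight $\omega=\min(e^{b|x|},M)$ satisfies $\omega(x)\le e^{b|x-y|}\omega(y)$. Therefore
$$
\int\omega u\le A\int\omega f\le\frac12\int\omega u+Ae^{bR}\|f\|_1 .
$$
Absorb the first term on the right and let $M\to\infty$. This gives $e^{b|x|}u\in L^1$. Since $u$ is decreasing, $\theta\ge b>0$.

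Now let $0<b<\theta$. Since $|x+r\mathbf e|+|x-r\mathbf e|\ge2r$, the Cauchy–Schwarz inequality gives
$$
s(r)\le e^{-2br}\,\|e^{b|x|}u\|_2^2 .
$$
By (11) with $\ell=1$, we get $u(r+1)=O(e^{-3br/2})$. Letting $b\uparrow\theta$ yields $\theta\ge\frac32\theta$, a contradiction. ∎

## 4. Compactness

**Lemma 2.** *Let $m\ge0$ and $0<a\le D$. Let $U_n$ be orthonormal pairs, bounded in $H^{1/2}$, with $\mathcal E(U_n)\to E_2$ and $\liminf P(U_n)>0$. Then, after translations, a subsequence converges in $H^{1/2}$ to a minimizer for $E_2$.*

*Proof.* We first exclude vanishing by the argument of Lions [Li]. Tile $\mathbb R^3$ by unit cubes $Q$. The Hölder and Sobolev inequalities give
$$
P(U_n)\le\sum_Q\|U_n\|_{L^2(Q)}^{2/3}\|U_n\|_{L^3(Q)}^2\le C\,\|U_n\|_{H^{1/2}}^2\,\sup_Q\|U_n\|_{L^2(Q)}^{2/3}.
$$
So the supremum stays away from zero. By Rellich's theorem, after translations and along a subsequence, $U_n\to U\ne0$ weakly in $H^{1/2}$ and a.e.

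Put $R_n=U_n-U$. Weak convergence and the Brezis–Lieb lemma give
$$
G(U)+G(R_n)\to I,\qquad\mathcal E(U)+\mathcal E(R_n)\to E_2.\tag{12}
$$
Thus $G(U)$ has eigenvalues $1\ge\nu_1\ge\nu_2\ge0$ with $\nu_1>0$, and the eigenvalues of $G(R_n)$ tend to $1-\nu_2\ge1-\nu_1$.

Apply (4) to $U$ and to $c_nR_n$, where $c_n=\max(1,\|G(R_n)\|)^{-1/2}\to1$. We get
$$
\begin{aligned}
\mathcal E(U)&\ge\nu_2E_2+(\nu_1-\nu_2)\,\mathcal E(\phi_1),\\
\lim\mathcal E(R_n)&\ge(1-\nu_1)E_2+(\nu_1-\nu_2)E_1,
\end{aligned}
$$
and the first inequality is strict if $\nu_1<1$. Adding them and using (12),
$$
0\ge(\nu_1-\nu_2)\big(\mathcal E(\phi_1)+E_1-E_2\big),\qquad\text{strictly if }\nu_1<1 .
$$
The second factor is positive by Lemma 1. Hence $\nu_1=\nu_2=1$.

So $U$ is orthonormal, which gives $\mathcal E(U)\ge E_2$. Also $R_n\to0$ in $L^2$, which gives $P(R_n)\to0$. Now (12) forces $\langle R_n,TR_n\rangle\to0$ and $\mathcal E(U)=E_2$. ∎

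## 5. Ground states and the proof of (A)

The next lemma is the usual consequence of concavity and the Perron–Frobenius argument; compare [GLN].

**Lemma 3.** *Let $m\ge0$ and $0<a\le D$. After a rotation, every minimizer $U$ for $E_2$ satisfies (1), where $\mu_1<\mu_2<0$ are the two lowest eigenvalues of $H$.*

*Proof.* The potential $V=\frac43a|U|^{2/3}$ lies in $L^4$. By the Hölder and Sobolev inequalities it is infinitesimally $T$-bounded, so $H=T-V$ is self-adjoint with form domain $H^{1/2}$. By strict convexity, every pair $\Phi$ satisfies
$$
\mathcal E(\Phi)-\mathcal E(U)\le\langle\Phi,H\Phi\rangle-\langle U,HU\rangle,\quad\text{strictly unless }|\Phi|=|U|\text{ a.e.}\tag{13}
$$
Rotate $U$ so that $\langle u_i,Hu_j\rangle=\mu_i\delta_{ij}$ with $\mu_1\le\mu_2$. By (13), each $u_i$ minimizes the form of $H$ among unit vectors orthogonal to the other. Hence $Hu_i=\mu_iu_i$, and $H\ge\mu_2$ on $u_1^\perp$. So $\mu_1,\mu_2$ are the two lowest eigenvalues, and $H\ge\mu_1$.

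Taking $\Phi=(u_1,0)$ in (13) and using (3), we get $-\mu_2>\mathcal E(u_1)-E_2\ge E_1-E_2\ge0$.

It remains to show that $\mu_1$ is simple. Its eigenspace is spanned by real functions. If $\phi$ is a real eigenfunction for $\mu_1$, then so is $|\phi|$, by (7). Each of the functions $\psi=|\phi|\pm\phi\ge0$ satisfies $\psi=g_{-\mu_1}*(V\psi)$, so it is either zero or positive a.e. Thus $\phi$ has a strict sign. Two such functions cannot be orthogonal, so $\mu_1<\mu_2$. ∎

**Lemma 4.** *The set $\mathcal O$ is nonempty. It consists of the operators $\gamma_W$ with $W$ an orthonormal pair, $K(W)=1$ and $P(W)=1/D$. Moreover $d_*<\infty$.*

*Proof.* Take $(a,m)=(D,0)$, so that $E_1=E_2=0$. By (5) and scaling, there are orthonormal pairs with $K(W_n)=1$ and $P(W_n)\to1/D$. By Lemma 2, $\mathcal O\neq\emptyset$.

Any element of $\mathcal O$ equals $\gamma_W$ for some $W=(\phi_1,\sqrt\nu\,\phi_2)$, with $\phi_1,\phi_2$ orthonormal and $0\le\nu\le1$. By (4), $0=\mathcal E(W)\ge(1-\nu)\mathcal E(\phi_1)$. Lemma 1 gives $\mathcal E(\phi_1)>0$, so $\nu=1$.

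By Lemma 3 and (9), $W\in L^1$. Thus $\hat W\in L^2\cap L^\infty$, and $\int|\xi|^{-1}|\hat W|^2<\infty$. ∎

From now on $m>0$. Every orthonormal pair has the form $U=\varepsilon^{-3/2}W(\cdot/\varepsilon)$, where $W$ is orthonormal, $K(W)=1$ and $\varepsilon=1/K(U)$. Scaling gives the identity
$$
\mathcal E_{a,m}(U)+2m=\frac{1-aP(W)}{\varepsilon}+\frac{m^2\varepsilon}2\,d_\varepsilon(W),\qquad d_\varepsilon(W)=\int\frac{2\,|\hat W(\xi)|^2\,d\xi}{|\xi|+\sqrt{|\xi|^2+\varepsilon^2m^2}}.\tag{14}
$$
The denominator lies between $2|\xi|$ and $2|\xi|+\varepsilon m$. Together with the Cauchy–Schwarz inequality, this gives
$$
\frac4{1+\varepsilon m}\le d_\varepsilon(W)\le d_0(W)=\operatorname{Tr}\big((-\Delta)^{-1/2}\gamma_W\big).\tag{15}
$$
In particular $d_*\ge4$. Using the elements of $\mathcal O$ as trial states in (14), we find
$$
E_2(a,m)+2m\le\frac{1-a/D}{\varepsilon}+\frac{m^2\varepsilon}2\,d_*\qquad\text{for all }a,\varepsilon>0.\tag{16}
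$$

**Proof of (A).** If $a>D$, letting $\varepsilon\to0$ in (16) gives $E_2=-\infty$.

If $a=D$, it gives $E_2\le-2m$. But (14) is strictly positive for every orthonormal pair, because $DP(W)\le1$. So there is no minimizer.

If $a<D$, any minimizing sequence is bounded in $H^{1/2}$ by (6). By (3), it satisfies $aP(U_n)\ge-\mathcal E(U_n)\to-E_2>0$. Lemma 2 gives a minimizer, and Lemma 3 gives (1). ∎

## 6. Proof of (B)

**The profile and the rate.** We match upper and lower energy bounds, as in [GS] and [CDGW]. Put $W_n=\varepsilon_n^{3/2}U_n(\varepsilon_n\,\cdot)$ and $b_n=d_{\varepsilon_n}(W_n)$. By (14), and by (16) optimized over $\varepsilon$,
$$
\frac{1-a_nP(W_n)}{\varepsilon_n}+\frac{m^2\varepsilon_n}2\,b_n=E_2(a_n,m)+2m\le m\sqrt{2\delta_nd_*}.\tag{17}
$$
Since $1-a_nP(W_n)\ge\delta_n$, both terms on the left are positive, so both tend to zero. The second term and (15) give $\varepsilon_n\to0$. The first then gives $P(W_n)\to1/D$.

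As $K(W_n)=1$, Lemma 2 applies to $W_n$ with parameters $(D,0)$. After translations and along a subsequence, $W_n\to W$ in $H^{1/2}$, where $W$ is orthonormal and $\gamma_W\in\mathcal O$. We may also assume $\hat W_n\to\hat W$ a.e. By Fatou's lemma,
$$
\liminf b_n\ge d_0(W)\ge d_*.\tag{18}
$$

Put $z_n=\varepsilon_n\big(2\delta_n/(m^2d_*)\big)^{-1/2}$. Dividing (17) by $m\sqrt{\delta_nd_*/2}$ gives
$$
\frac1{z_n}+\frac{b_n}{d_*}\,z_n\le\frac{E_2(a_n,m)+2m}{m\sqrt{\delta_nd_*/2}}\le2.\tag{19}
$$
The left side is at least $2\sqrt{b_n/d_*}$, so $b_n\le d_*$. With (18), this shows that $b_n\to d_*=d_0(W)$. Thus $\gamma_W$ attains $d_*$.

By (19), $z_n$ stays in a compact subset of $(0,\infty)$, and each limit point satisfies $z+1/z\le2$. Hence $z_n\to1$, and the middle term of (19) tends to $2$. This proves (2) along the subsequence. The argument applies to every subsequence, so (2) holds for the whole sequence.

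**Uniform convergence.** It suffices to show that $W_n$ is bounded in $H^{5/3}$. Interpolation then gives $W_n\to W$ in $H^\sigma$ for all $\sigma<5/3$, and hence in $L^\infty$.

Rotations preserve Sobolev norms, so for this bound we may assume (1). After scaling, the components of $W_n$ satisfy
$$
\big(T_{\varepsilon_nm}+\varepsilon_n|\mu_{n,i}|\big)w_{n,i}=\tfrac43a_n|W_n|^{2/3}w_{n,i}.
$$
The symbol on the left is positive and at least $|\xi|-\varepsilon_nm$. With $F_n=|W_n|^{2/3}W_n$, it follows that $(1+|\xi|)|\hat W_n|\le C(|\hat F_n|+|\hat W_n|)$. Therefore
$$
\|W_n\|_{H^{\sigma+1}}\le C\big(\|F_n\|_{H^\sigma}+\|W_n\|_{H^\sigma}\big),
$$
with $C$ independent of $n$. We apply this three times.

1. $W_n$ is bounded in $H^{1/2}\subset L^3$, so $F_n$ is bounded in $L^{9/5}\subset H^{-1/6}$. Hence $W_n$ is bounded in $H^{5/6}$.
2. Since $H^{5/6}\subset L^{10/3}$, $F_n$ is bounded in $L^2$. Hence $W_n$ is bounded in $H^1$.
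3. Since $H^1\subset L^6$ and $|\nabla F_n|\le C|W_n|^{2/3}|\nabla W_n|$, the gradient $\nabla F_n$ is bounded in $L^{18/11}\subset H^{-1/3}$. Hence $F_n$ is bounded in $H^{2/3}$, and $W_n$ is bounded in $H^{5/3}$.

This completes the proof of the theorem. ∎

## References

[BL] H. Brezis, E. H. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[CDGW] B. Chen, Y. Deng, Y. Guo, C. Wang, *On the limiting behavior of $L^2$-critical pseudo-relativistic Fermi systems*, arXiv:2603.14286 (2026).

[CY] L. Chen, L. Yang, *Optimizers for the finite-rank fractional Lieb–Thirring inequality*, arXiv:2610.21716 (2026).

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[FGL] R. L. Frank, D. Gontier, M. Lewin, *The nonlinear Schrödinger equation for orthonormal functions II: Application to Lieb–Thirring inequalities*, Comm. Math. Phys. 384 (2021), 1783–1828.

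[GLN] D. Gontier, M. Lewin, F. Q. Nazar, *The nonlinear Schrödinger equation for orthonormal functions: Existence of ground states*, Arch. Ration. Mech. Anal. 240 (2021), 1203–1254; arXiv:2002.04963.

[GS] Y. Guo, R. Seiringer, *On the mass concentration for Bose–Einstein condensates with attractive interactions*, Lett. Math. Phys. 104 (2014), 141–156.

[Le] M. Lewin, *Geometric methods for nonlinear many-body quantum systems*, J. Funct. Anal. 260 (2011), 3535–3595.

[Li] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 2*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 223–283.

[LL] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
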